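\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\centerline{\bf The Classification of the Almost-Bipartite P- and Q-polynomial}
\centerline{\bf Association Schemes and their Terwilliger Algebras}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.\ }
We prove that an almost-bipartite P- and Q-polynomial association scheme with
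$D\geq 3$ classes is the $(2D+1)$-gon, the folded $(2D+1)$-cube, or the Odd graph
$O_{D+1}$. Lang and Terwilliger proved this for $D\geq4$, and for $D=3$ they left
open a two-parameter family of intersection arrays. We eliminate the whole family.
A divisibility argument reduces it to one parameter, and a Gram matrix argument
disposes of the rest. It follows that the Terwilliger algebra of such a scheme is
always the centralizer algebra of a vertex stabilizer, and that the multiplicities
of all its irreducible modules are given by closed formulas.

\section{Introduction}

Let $Y$ be an almost-bipartite P- and Q-polynomial scheme with $D\geq3$ classes,
and let $T$ be its Terwilliger algebra \cite{terw} at some vertex. Caughman,
MacLean, and Terwilliger \cite{cmt} proved that the intersection numbers of $Y$
determine the structure of $T$. They showed that an irreducible $T$-module is
determined by its dual endpoint $t$ and diameter $d$, found a recurrence for its
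multiplicity $\mult(t,d)$, and solved the recurrence for $d\geq D-3$ in terms of
two unknown scalars $q,s$. They expressed the hope that this would lead to a
classification of the schemes.

Using these results, Lang and Terwilliger \cite{lt} obtained the classification
for $D\geq4$. For $D=3$ they were left with a family of intersection arrays
indexed by an integer $\beta<-2$ and a positive integer $\mu=c_2$. No example was
known, but the family was not excluded; see also \cite[Section 5.5.9]{dkt}. More
recently Miklavi\v{c} \cite{mik6} excluded the case $\mu=1$, in the course of
classifying the Q-polynomial distance-regular graphs of girth $6$. To our
knowledge the case $\mu\geq2$ has remained open. In this article we settle it, and
so obtain the following result.

\begin{theorem}\label{main}
Let $Y$ be an almost-bipartite P-polynomial scheme with $D\geq3$ classes. Then $Y$
is Q-polynomial if and only if $Y$ is the $(2D+1)$-gon, the folded $(2D+1)$-cube,
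or the Odd graph $O_{D+1}$.
\end{theorem}

The proof runs as follows. Suppose $Y$ belongs to the open family, and put
$n=-\beta$. We show that the integer matrix $n(n-1)I-(n-1)A_1+A_2$ is positive
semidefinite, and use it to compute the multiplicity $m_1$ (Lemmas \ref{psd},
\ref{m1}). We then show that $m_1$ and the valency $k_3$ can both be integers only
if $\mu=n^2-n-1$ (Theorem \ref{mue}). The idea of using the integrality of $k_3$
comes from \cite{mik6}, where it suffices by itself for $\mu=1$. For the arrays
which remain we use a Euclidean representation, a standard technique for which see
\cite[Chapters 3, 4]{bcn}. We project away a vertex and its neighbors, and find a
vector whose squared length is negative (Theorem \ref{none}).

Theorem \ref{main} allows us to sharpen the conclusions of \cite{cmt}. For each
$D\geq 3$ there are exactly three possibilities for $T$, the multiplicity
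$\mult(t,d)$ has a closed form for all $t,d$, and $T$ is the centralizer algebra
of the vertex stabilizer (Theorem \ref{mults}, Corollary \ref{alg}). The algebras
of the individual graphs have been studied before: see \cite{terw}, together with
\cite{klw}, \cite{hgkh} for the Odd graphs and \cite{hhgy} for the folded cubes.
We include a short uniform derivation, but what is new in Theorem \ref{mults} and
Corollary \ref{alg} is that the list is complete.

\section{P- and Q-Polynomial Schemes}

In this section we fix notation; the books \cite{bi}, \cite{bcn} contain the details.

Let $Y=(X,\{R_i\}_{0\leq i\leq D})$ be a symmetric association scheme. Write
$A_0=I,A_1,\ldots,A_D$ for its associate matrices and
$E_0=|X|^{-1}J,E_1,\ldots,E_D$ for its primitive idempotents. Write $k_i$ for the
row sum of $A_i$ and $m_i$ for the rank of $E_i$.

The scheme is {\em P-polynomial} if $R_i$ is the distance-$i$ relation of the
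graph $\Gamma=(X,R_1)$ for $0\leq i\leq D$. In this case $\Gamma$ is
distance-regular, and we identify $Y$ with $\Gamma$. Let $\Gamma_i(x)$ be the set
of vertices at distance $i$ from $x$, and let $\Gamma(x)=\Gamma_1(x)$. A vertex of
$\Gamma_i(x)$ has $c_i$, $a_i$, $b_i$ neighbors in $\Gamma_{i-1}(x)$,
$\Gamma_i(x)$, $\Gamma_{i+1}(x)$, respectively. With $k=k_1$ we have
\begin{equation}\label{ki}
c_i+a_i+b_i=k,\qquad k_i=\frac{b_0b_1\cdots b_{i-1}}{c_1c_2\cdots c_i}
\qquad(0\leq i\leq D).
\end{equation}
Put $A=A_1$, and define $\theta_i$ by $AE_i=\theta_iE_i$. These eigenvalues are
real and distinct, and $\theta_0=k$ is the largest. We call $Y$
{\em almost-bipartite} if $a_0=\cdots=a_{D-1}=0$ and $a_D\neq0$.

The scheme is {\em Q-polynomial} with respect to $E_0,\ldots,E_D$ if each $E_i$ is
obtained by applying a polynomial of degree $i$ to the entries of $E_1$.

\section{The Terwilliger Algebra in the Almost-Bipartite Case}

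Let $Y$ be an almost-bipartite P- and Q-polynomial scheme with $D\geq3$, and fix
$x\in X$. Let $E_i^*$ be the diagonal $0,1$ matrix with support $\Gamma_i(x)$. The
{\em Terwilliger algebra} $T=T(x)$ is the complex matrix algebra generated by
$A,E_0^*,\ldots,E_D^*$. It is semisimple and acts faithfully on the
{\em standard module} $V=\C^X$. The {\em endpoint} $r$, {\em dual endpoint} $t$,
and {\em diameter} $d$ of an irreducible $T$-module $W$ are
\[
r=\min\{i: E_i^*W\neq0\},\qquad t=\min\{i: E_iW\neq0\},\qquad
d=|\{i:E_i^*W\neq0\}|-1.
\]
We write $\mult(t,d)$ for the number of summands with dual endpoint $t$ and
diameter $d$ in a decomposition of $V$ into irreducible $T$-modules.

We shall use two known results. In the first, the equation $r+d=D$ is due to
Collins \cite{collins}.

\begin{theorem}\label{known}
{\rm\cite[Theorem 9.3, Lemma 10.3, Theorem 14.1, Definition 16.2]{cmt}}
In the above notation, $\dim W=d+1$, $r+d=D$, and $r/2\leq t\leq r$. Two
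irreducible $T$-modules are isomorphic if and only if they have the same dual
endpoint and the same diameter.
\end{theorem}

\begin{theorem}\label{LT}
{\rm\cite[Theorem 1.1, Remarks 1.2, 1.4]{lt}}
The three schemes in Theorem \ref{main} are Q-polynomial. Let $Y$ be any other
almost-bipartite P- and Q-polynomial scheme with $D\geq3$, and put $\mu=c_2$. Then
$D=3$, and there is an integer $\beta<-2$ such that
\begin{align*}
k&=1+(\beta^2-1)\bigl(\beta(\beta+2)-(\beta+1)\mu\bigr),\\
c_3&=-(\beta+1)\bigl(\beta^2+\beta-1-(\beta+1)\mu\bigr).
\end{align*}
The eigenvalues of $Y$, in a Q-polynomial order, are $\theta_0=k$ and
\begin{align*}
\theta_1&=(\beta+1)(\beta^2+\beta-1-\beta\mu),\\
\theta_2&=\beta^2+\beta-1-(\beta+1)\mu,\\
\theta_3&=1-\beta-\beta^2.
\end{align*}
\end{theorem}

\section{The Parameters of an Exceptional Scheme}

The following assumptions are in force through Section \ref{secnone}, where they
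lead to a contradiction.

\begin{definition}\label{setup}
Call an almost-bipartite P- and Q-polynomial scheme with $D\geq3$
{\em exceptional} if it is none of the three schemes in Theorem \ref{main}. Let
$Y$ be exceptional, let $\beta,\mu,\theta_0,\ldots,\theta_3$ be as in Theorem
\ref{LT}, and put
\[
n=-\beta,\qquad e=n^2-n-1,\qquad \theta=e+(n-1)\mu.
\]
Thus $n,e,\theta$ are integers with $n\geq3$ and $\theta>e\geq5$.
\end{definition}

\begin{lemma}\label{params}
Let $Y$ be as in Definition \ref{setup}. Then the following hold.
\begin{enumerate}
\item $k=(n^2-1)\theta-ne$.
\item $b_1=(n^2-1)(\theta-n+1)$, \ $b_2=e(\theta+\mu)$, \ $c_3=(n-1)\theta$.
\item $\theta_1=e-n\theta$, \ $\theta_2=\theta$, \ $\theta_3=-e$.
\item $e$ is relatively prime to $n(n^2-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)--(iii). Put $\beta=-n$ in Theorem \ref{LT}. The expressions for
$c_3,\theta_2,\theta_3$ are immediate, and
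$\theta_1=-(n-1)(e+n\mu)=e-n\theta$. Since $a_1=0$,
\[
b_1=k-1=(n^2-1)\bigl(n(n-2)+(n-1)\mu\bigr)=(n^2-1)(\theta-n+1).
\]
This gives (i), because $(n^2-1)(n-1)=ne+1$. By the same identity
$k=e^2+(ne+1)\mu$. Since $a_2=0$, we get $b_2=k-\mu=e(e+n\mu)=e(\theta+\mu)$.

(iv). Modulo $n-1$, $n$, $n+1$, the integer $e$ is congruent to $-1$, $-1$, $1$,
respectively.
\end{proof}

\section{A Positive Semidefinite Matrix}

In this section we introduce the matrix on which both halves of the proof depend.
For $Y$ as in Definition \ref{setup}, put
\begin{equation}\label{G}
G=n(n-1)I-(n-1)A+A_2.
\end{equation}

\begin{lemma}\label{psd}
Let $Y$ be as in Definition \ref{setup}. Then $G=\lambda_0E_0+\lambda_1E_1$, where
\begin{equation}\label{lambdas}
\mu\lambda_0=(n-1)\bigl((n+1)\theta-e\bigr)(k-\theta),\qquad
\mu\lambda_1=\bigl((n+1)\theta-e\bigr)(n\theta-2e).
\end{equation}
Both $\lambda_0$ and $\lambda_1$ are positive, so $G$ is positive semidefinite.
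\end{lemma}

\begin{proof}
Since $a_1=0$ we have $A^2=kI+\mu A_2$. By Lemma \ref{params}(i),
$k-e\theta=n(\theta-e)=n(n-1)\mu$. Hence
\[
(A-\theta I)(A+eI)=(k-e\theta)I-(\theta-e)A+\mu A_2=\mu G.
\]
By Lemma \ref{params}(iii), the left side vanishes on the column spaces of $E_2$
and $E_3$. On those of $E_0$ and $E_1$ it acts as $(k-\theta)(k+e)$ and
$(\theta_1-\theta)(\theta_1+e)$, respectively. Evaluating these by Lemma
\ref{params}(i),(iii) gives (\ref{lambdas}). Every factor in (\ref{lambdas}) is
positive, since $k>\theta>e>0$ and $n\geq3$.
\end{proof}

\begin{lemma}\label{m1}
Let $Y$ be as in Definition \ref{setup}. Then
\[
m_1=\frac{(n^2-1)\,k\,(k-\theta)}{\theta\,(n\theta-2e)}.
\]
\end{lemma}

\begin{proof}
By (\ref{G}), $\trace(G)=n(n-1)|X|$ and $\trace(AG)=-(n-1)k|X|$. So $(kI+nA)G$ has
trace zero, and by Lemma \ref{psd} this says
\[
(n+1)k\lambda_0+(k+n\theta_1)\lambda_1m_1=0.
\]
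By Lemma \ref{params}(i),(iii) we have $k+n\theta_1=-\theta$. Therefore
$m_1=(n+1)k\lambda_0/(\theta\lambda_1)$, and the formula follows from
(\ref{lambdas}).
\end{proof}

\section{Computation of $\mu$}

In this section we show that $\mu=e$. We first divide out the common factor of
these two integers.

\begin{definition}\label{reduced}
Let $Y$ be as in Definition \ref{setup}, and let $g=\gcd(e,\mu)$. Define positive
integers
\[
\varepsilon=\frac eg,\qquad \nu=\frac\mu g,\qquad \tau=\frac\theta g,\qquad
\kappa=\frac kg,\qquad \delta=\frac{n\theta-2e}{g}.
\]
\end{definition}

By Definition \ref{setup} and Lemma \ref{params}(i),
\begin{gather}
\tau=\varepsilon+(n-1)\nu,\qquad \kappa=(n^2-1)\tau-n\varepsilon,\label{taukappa}\\
\delta=n\tau-2\varepsilon=(n-2)\varepsilon+n(n-1)\nu.\label{delta}
\end{gather}
In this notation Lemma \ref{m1} reads
\begin{equation}\label{m1red}
m_1\tau\delta=(n^2-1)\kappa(\kappa-\tau).
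\end{equation}

\begin{lemma}\label{taudiv}
In the notation of Definition \ref{reduced}, $\tau$ divides $n(n+1)$.
\end{lemma}

\begin{proof}
The integer $\varepsilon$ is prime to $\nu$ by construction, and prime to $n-1$ by
Lemma \ref{params}(iv). So it is prime to $\tau$ by (\ref{taukappa}). Reducing
(\ref{m1red}) modulo $\tau$, we find that $\tau$ divides
$(n^2-1)n^2\varepsilon^2$. Hence $\tau$ divides $(n^2-1)n^2$, and so $\tau$ is
prime to $e$ by Lemma \ref{params}(iv).

By (\ref{ki}) and Lemma \ref{params}(ii),
\[
k_3\,\mu\,\theta=(n+1)\,k\,(\theta-n+1)\,e\,(\theta+\mu).
\]
Modulo $\theta$ we have $k\equiv-ne$ and
$(\theta-n+1)(\theta+\mu)\equiv-(n-1)\mu\equiv e$. Therefore $\theta$ divides
$n(n+1)e^3$. Since $\tau$ divides $\theta$ and is prime to $e$, we are done.
\end{proof}

In view of Lemma \ref{taudiv}, we may define integers $\sigma\geq1$ and $j$ by
\begin{equation}\label{sigmaj}
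\sigma=\frac{n(n+1)}{\tau},\qquad j=n+1-\sigma\nu.
\end{equation}

\begin{lemma}\label{deltadiv}
In the notation of Definition \ref{reduced} and {\rm(\ref{sigmaj})}, the following
hold.
\begin{enumerate}
\item $\tau j=(n+1)(\varepsilon-\nu)$.
\item $\delta$ divides $(n+2)j\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). We have $\tau j=(n+1)(\tau-n\nu)$ by (\ref{sigmaj}), and
$\tau-n\nu=\varepsilon-\nu$ by (\ref{taukappa}).

(ii). By (\ref{taukappa}) and (\ref{delta}),
\begin{align*}
\kappa-n\delta&=n\varepsilon-\tau=(n-1)(\varepsilon-\nu),\\
\kappa-\tau-(n+1)\delta&=(n+2)(\varepsilon-\tau)=-(n-1)(n+2)\nu.
\end{align*}
Multiply the first equation by $(n+1)/\tau$ and use (i) to get
$(n+1)\kappa/\tau=\sigma\delta+(n-1)j$. Now (\ref{m1red}) becomes
\[
m_1\delta=(n-1)\bigl(\sigma\delta+(n-1)j\bigr)
\bigl((n+1)\delta-(n-1)(n+2)\nu\bigr).
\]
Thus $\delta$ divides $(n-1)^3(n+2)j\nu$. By (\ref{delta}) we have
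$\delta\equiv-\varepsilon$ modulo $n-1$, so $\delta$ is prime to $n-1$ by Lemma
\ref{params}(iv). This proves (ii).
\end{proof}

\begin{theorem}\label{mue}
Let $Y$ be as in Definition \ref{setup}. Then $\mu=e$ and $k=n(n^2-2)e$.
\end{theorem}

\begin{proof}
We show that $j=0$. If not, then Lemma \ref{deltadiv}(ii) gives
\begin{equation}\label{size}
\delta\leq(n+2)\,|j|\,\nu.
\end{equation}

First suppose $j<0$. By Lemma \ref{deltadiv}(i) and (\ref{taukappa}),
\[
|j|=\frac{(n+1)(\nu-\varepsilon)}{\varepsilon+(n-1)\nu}<\frac{n+1}{n-1}\leq2,
\]
so $|j|=1$. But by (\ref{delta}) and since $n\geq3$, we have
$\delta>n(n-1)\nu>(n+2)\nu$. This contradicts (\ref{size}).

Next suppose $j>0$. Then $\varepsilon>\nu$ by Lemma \ref{deltadiv}(i), so by
(\ref{delta}),
\[
\delta>(n^2-2)\nu>(n+2)(n-2)\nu.
\]
Comparing with (\ref{size}) we get $j\geq n-1$, that is, $\sigma\nu\leq2$. By
(\ref{taukappa}) and (\ref{sigmaj}),
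\[
\varepsilon=\frac{n(n+1)}{\sigma}-(n-1)\nu.
\]
If $\sigma=1$, then $\nu\leq2$ and $\varepsilon\geq n^2-n+2>e$, which is impossible
because $\varepsilon$ divides $e$. If $\sigma=2$, then $\nu=1$ and
$2\varepsilon=n^2-n+2=e+3$. Then $\varepsilon$ divides $3$ and
$\varepsilon\geq4$, which is also impossible.

Hence $j=0$. Now $\varepsilon=\nu$ by Lemma \ref{deltadiv}(i), so $\mu=e$ and
$\theta=ne$. The value of $k$ follows from Lemma \ref{params}(i).
\end{proof}

\begin{example}
For $n=3$, Theorem \ref{mue} leaves the intersection array
$\{105,104,100;1,5,30\}$. Its valencies are $1,105,2184,7280$, and its eigenvalues
$105,-40,15,-5$ have multiplicities $1,144,2639,6786$. These are all integers, so
an argument of a different kind is needed to finish.
\end{example}

\section{There is No Exceptional Scheme}\label{secnone}

Let $Y$ be as in Definition \ref{setup}. By Lemma \ref{psd} there are vectors
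$v_y$ $(y\in X)$ in a real Euclidean space whose Gram matrix is $G$. Thus
\begin{equation}\label{gram}
\langle v_y,v_z\rangle=n(n-1),\quad -(n-1),\quad 1,\quad 0
\end{equation}
according as $y,z$ are at distance $0$, $1$, $2$, $3$. In this section we compute
the component of $v_z$, for $z\in\Gamma_2(x)$, that is orthogonal to the vectors of
$x$ and its neighbors.

\begin{definition}\label{wdef}
Let $Y$ be as in Definition \ref{setup}, and fix $x\in X$. For $z\in\Gamma_2(x)$
put $B(z)=\Gamma(x)\cap\Gamma(z)$, so that $|B(z)|=e$ by Theorem \ref{mue}. Define
\[
p=\frac1{n^2-1}\Bigl(nv_x+\frac1e\sum_{u\in\Gamma(x)}v_u\Bigr),\qquad
w_z=v_z+\frac{n-1}{e}\sum_{u\in B(z)}v_u-p.
\]
\end{definition}

Let $u,u'\in\Gamma(x)$ and $z\in\Gamma_2(x)$. Since $a_1=0$, the vertices $u,u'$
are at distance $0$ or $2$. Since $a_2=0$, the vertices $u,z$ are at distance $1$
or $3$. As $n(n-1)=e+1$, line (\ref{gram}) gives
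\begin{equation}\label{local}
\langle v_u,v_{u'}\rangle=\begin{cases}e+1&\text{if }u=u',\\ 1&\text{if }u\neq u',\end{cases}
\qquad
\langle v_u,v_z\rangle=\begin{cases}-(n-1)&\text{if }u\in B(z),\\ 0&\text{if }u\notin B(z).\end{cases}
\end{equation}

\begin{lemma}\label{pprod}
In the notation of Definition \ref{wdef}, let $u\in\Gamma(x)$ and
$z\in\Gamma_2(x)$. Then
\[
\langle p,v_x\rangle=-n(n-2),\qquad \langle p,v_u\rangle=n-1,\qquad
\langle p,v_z\rangle=\frac1{n^2-1}.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{mue} we have $k/e=n(n^2-2)$. So (\ref{gram}) and (\ref{local}) give
\begin{align*}
(n^2-1)\langle p,v_x\rangle&=n^2(n-1)-(n-1)n(n^2-2)=-n(n-2)(n^2-1),\\
(n^2-1)\langle p,v_u\rangle&=-n(n-1)+1+n(n^2-2)=(n-1)(n^2-1),\\
(n^2-1)\langle p,v_z\rangle&=n-(n-1)=1.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{wprod}
In the notation of Definition \ref{wdef}, for all $z,z'\in\Gamma_2(x)$,
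\[
\langle w_z,w_{z'}\rangle=\langle v_z,v_{z'}\rangle
-\frac{(n-1)^2}{e}\,|B(z)\cap B(z')|-\frac1{n^2-1}.
\]
\end{lemma}

\begin{proof}
By (\ref{gram}) and Lemma \ref{pprod},
\[
\langle w_z,v_x\rangle=1-(n-1)^2+n(n-2)=0.
\]
Let $u\in\Gamma(x)$, and let $\chi$ be $1$ if $u\in B(z)$ and $0$ otherwise. By
(\ref{local}) and Lemma \ref{pprod},
\[
\langle w_z,v_u\rangle=-(n-1)\chi+\frac{n-1}{e}(e\chi+e)-(n-1)=0.
\]
The vector $w_{z'}-v_{z'}$ is a linear combination of $v_x$ and the $v_u$ with
$u\in\Gamma(x)$. Hence $\langle w_z,w_{z'}\rangle=\langle w_z,v_{z'}\rangle$.
Expanding $w_z$ by its definition, and applying (\ref{local}) and Lemma
\ref{pprod} once more, we obtain the formula.
\end{proof}

\begin{theorem}\label{none}
There is no exceptional scheme.
\end{theorem}

\begin{proof}
Suppose $Y$ is exceptional, and adopt the notation of Definition \ref{wdef}.
Choose distinct $u,u'\in\Gamma(x)$. They are at distance $2$, so they have $\mu=e$
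common neighbors. Let $S$ be the set of the $e-1$ common neighbors other than $x$.
Since $a_1=0$, the vertices of $S\cup\{x\}$ are mutually at distance $2$. In
particular $S\subseteq\Gamma_2(x)$, and $u,u'\in B(z)$ for every $z\in S$. So for
distinct $z,z'\in S$, Lemma \ref{wprod} gives
\[
\|w_z\|^2=n-1-\frac1{n^2-1},\qquad
\langle w_z,w_{z'}\rangle\leq1-\frac{2(n-1)^2}{e}-\frac1{n^2-1}.
\]
Put $w=\sum_{z\in S}w_z$. Using $e-1=(n-2)(n+1)$ and $2(n-1)^2-e=n^2-3n+3$, we find
\begin{align*}
\frac{\|w\|^2}{e-1}
&\leq n-1-\frac{e-1}{n^2-1}-\frac{e-2}{e}\bigl(2(n-1)^2-e\bigr)\\
&=(n^2-3n+3)\Bigl(\frac1{n-1}-\frac{e-2}{e}\Bigr).
\end{align*}
Since $n\geq3$ and $e\geq5$, we have $n^2-3n+3>0$, $1/(n-1)\leq1/2$, and
$(e-2)/e\geq3/5$. Therefore $\|w\|^2<0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorems \ref{LT} and \ref{none}.
\end{proof}

The almost-bipartite hypothesis can be weakened as follows.

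\begin{corollary}
Let $Y$ be a P- and Q-polynomial scheme with $D\geq3$ and $a_2=0$. Then $Y$ is
bipartite, or $Y$ is one of the three schemes in Theorem \ref{main}.
\end{corollary}

\begin{proof}
If $k=2$ then $Y$ is a polygon, so assume $k\geq3$. Take a shortest path
$y_0,y_1,y_2,y_3$ between two vertices at distance $3$. A common neighbor of
$y_1,y_2$ would be at distance $2$ from $y_0$ or from $y_3$, and either possibility
contradicts $a_2=0$. Thus $a_1=0$. By \cite[Theorem 6.3]{mik1}, a Q-polynomial
distance-regular graph with $D\geq3$, $k\geq3$, $a_1=0$ is bipartite, is
almost-bipartite, or has $a_i\neq0$ for $2\leq i\leq D$. The last case is excluded
by hypothesis, and Theorem \ref{main} applies to the second.
\end{proof}

\section{The Multiplicities in Closed Form}

We now return to the Terwilliger algebra.

\begin{definition}\label{setup2}
Let $Y$ be an almost-bipartite P- and Q-polynomial scheme with $D\geq3$. Fix
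$x\in X$, and put $T=T(x)$ and $N=2D+1$. If $Y$ is the folded $N$-cube we use the
Q-polynomial ordering $\theta_i=N-4i$. If $Y$ is $O_{D+1}$ we use the Q-polynomial
ordering $\theta_i=(-1)^i(D+1-i)$.
\end{definition}

The algebra $T$ and its modules do not depend on the ordering, which affects only
the label $t$. For a group $H$ of automorphisms of $Y$, we write $\End_H(V)$ for
the algebra of matrices that commute with the action of $H$ on $V$.

\begin{lemma}\label{group}
Let $Y$ be as in Definition \ref{setup2}. Let $H$ be a group of automorphisms
fixing $x$, such that the $H$-module $E_D^*V$ is multiplicity-free. For an
irreducible $H$-module $U$ occurring in $V$, put $W_U=\Hom_H(U,V)$. Then the
following hold.
\begin{enumerate}
\item As a $T$-module, $V$ is the direct sum over $U$ of $\dim U$ copies of $W_U$.
\item $W_U$ is an irreducible $T$-module.
\item The endpoint of $W_U$ is the least $i$ such that $U$ occurs in $E_i^*V$. Its
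dual endpoint is the least $i$ such that $U$ occurs in $E_iV$.
\end{enumerate}
\end{lemma}

\begin{proof}
The actions of $T$ and $H$ commute, so the isotypic decomposition
$V\cong\bigoplus_U W_U\otimes U$ respects $T$. This gives (i). We have
$E_i^*W_U=\Hom_H(U,E_i^*V)$ and $E_iW_U=\Hom_H(U,E_iV)$, so
$\dim E_D^*W_U\leq1$. Every irreducible $T$-module $W$ has $r+d=D$ by Theorem
\ref{known}, and hence $E_D^*W\neq0$. So $W_U$ has only one irreducible summand.
This gives (ii), and (iii) follows.
\end{proof}

We need one fact about the symmetric group $S_m$. Let $P(m,i)$ be its permutation
module on the $i$-subsets of an $m$-set. By Young's rule \cite{james},
\begin{equation}\label{young}
P(m,i)\cong\bigoplus_{a=0}^{\min(i,\,m-i)}U(m,a),
\end{equation}
where the $U(m,a)$ $(0\leq a\leq m/2)$ are mutually nonisomorphic irreducible
modules. The dimension of $U(m,a)$ is
\[
f(m,a)=\binom ma-\binom m{a-1},\qquad\text{where }\binom m{-1}=0.
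\]

\begin{theorem}\label{mults}
Let $Y$ be as in Definition \ref{setup2}. Then one of {\rm(i)--(iii)} holds. In
each case $0\leq r\leq D$, and all multiplicities not listed are zero.
\begin{enumerate}
\item $Y$ is the $N$-gon, and $\mult(0,D)=\mult(1,D-1)=1$.
\item $Y$ is the folded $N$-cube, and $\mult(\lceil r/2\rceil,D-r)=f(N,r)$.
\item $Y$ is $O_{D+1}$, and for $r/2\leq t\leq r$,
\[
\mult(t,D-r)=\begin{cases}
f\bigl(D,\frac r2\bigr)\,f\bigl(D+1,t-\frac r2\bigr)&\text{if $r$ is even},\\[1mm]
f\bigl(D,t-\frac{r+1}2\bigr)\,f\bigl(D+1,\frac{r+1}2\bigr)&\text{if $r$ is odd}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $Y$ is one of the three schemes named. We apply Lemma
\ref{group} to each, using the standard descriptions in
\cite[Sections 9.1, 9.2]{bcn}.

(i). Let $H$ be generated by the reflection fixing $x$. Then $E_0^*V$ is the
trivial $H$-module, and $E_i^*V$ is the regular $H$-module for $1\leq i\leq D$. So
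$V$ is the sum of two irreducible $T$-modules, with endpoints $0$ and $1$. Their
dual endpoints are $0$ and $1$ by Theorem \ref{known}.

(ii). The vertices are the complementary pairs $\{y,\Omega\setminus y\}$ of subsets
of an $N$-set $\Omega$. By vertex-transitivity we may take
$x=\{\emptyset,\Omega\}$. Let $H=S_N$. Then $E_i^*V\cong P(N,i)$, which by
(\ref{young}) is multiplicity-free and contains $U(N,r)$ exactly when $r\leq i$.
The space $E_iV$ has a basis consisting of the functions
$y\mapsto(-1)^{|y\cap Z|}$ with $Z\subseteq\Omega$ and $|Z|=2i$. So
$E_iV\cong P(N,2i)$, and this contains $U(N,r)$ exactly when $r\leq2i\leq N-r$.
Thus $U(N,r)$ corresponds to a $T$-module with endpoint $r$ and dual endpoint
$\lceil r/2\rceil$.

(iii). The vertices are the $D$-subsets of an $N$-set. Let $H=S_D\times S_{D+1}$
be the stabilizer of $x$ in $S_N$. A vertex $y$ lies in $\Gamma_i(x)$ exactly when
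$|y\setminus x|$ equals $i/2$ (for $i$ even) or $D-(i-1)/2$ (for $i$ odd). Hence
\[
E_i^*V\cong P(D,\lfloor i/2\rfloor)\otimes P(D+1,\lceil i/2\rceil)
\qquad(0\leq i\leq D).
\]
By (\ref{young}) this module is multiplicity-free. For $0\leq a\leq D/2$ and
$0\leq c\leq(D+1)/2$, it contains $U=U(D,a)\otimes U(D+1,c)$ exactly when
$i\geq\max(2a,2c-1)$.

As an $S_N$-module, $E_iV\cong U(N,i)$. So $E_0V+\cdots+E_iV\cong P(N,i)$, and the
restriction of this module to $H$ is
$\bigoplus_{h=0}^iP(D,h)\otimes P(D+1,i-h)$. By (\ref{young}), the least $i$ for
which it contains $U$ is $a+c$. Thus $W_U$ has endpoint and dual endpoint
\[
r=\max(2a,2c-1),\qquad t=a+c.
\]
If $r$ is even then $a=r/2$ and $0\leq c\leq r/2$. If $r$ is odd then $c=(r+1)/2$
and $0\leq a\leq(r-1)/2$. So each pair of integers $t,r$ with
$r/2\leq t\leq r\leq D$ arises from exactly one pair $a,c$. The multiplicity is
$\dim U=f(D,a)f(D+1,c)$, as claimed.
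\end{proof}

\begin{corollary}\label{alg}
Let $Y$ be as in Definition \ref{setup2}, and let $K$ be the stabilizer of $x$ in
the automorphism group of $Y$. Then $T=\End_K(V)$. Writing $M_i$ for the algebra of
complex $i\times i$ matrices, $T$ is isomorphic to
\[
M_{D+1}\oplus M_D,\qquad \bigoplus_{r=0}^DM_{D+1-r},\qquad\text{or}\qquad
\bigoplus_{r=0}^DM_{D+1-r}^{\,\oplus(\lfloor r/2\rfloor+1)}
\]
in cases {\rm(i)}, {\rm(ii)}, {\rm(iii)} of Theorem \ref{mults}, respectively.
\end{corollary}

\begin{proof}
Since $T$ is semisimple and acts faithfully on $V$, Theorem \ref{known} shows that
$T$ has one summand $M_{d+1}$ for each pair $t,d$ with $\mult(t,d)\neq0$. This
gives the three decompositions.

Let $H$ be the group used in the proof of Theorem \ref{mults}. In each case,
nonisomorphic modules $U$ gave different pairs $t,d$, so the $T$-modules $W_U$ are
mutually nonisomorphic. Hence $\dim T=\sum_U(\dim W_U)^2=\dim\End_H(V)$. Since
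$T\subseteq\End_K(V)\subseteq\End_H(V)$, the three algebras coincide.
\end{proof}

\end{document}
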